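\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\overline{\mathbb{Q}}_p}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\oG}{\overline{\Gamma}}

\title[Subgroups of $J_3$ are residually finite simple]{Subgroups of the third Johnson subgroup are residually finite simple}
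\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any subgroup of the third Johnson subgroup $J_3$ of a closed surface of genus at least $3$. We prove that every non-trivial element of $G$ survives in a finite simple quotient of $G$. Along the way we answer a question of Detcherry: the Andersen--Masbaum--Ueno conjecture holds on $J_3$ at prime levels. We also treat subgroups whose action on homology is Zariski dense. The proofs extend strong approximation for the $\mathrm{SO}_3$-Witten--Reshetikhin--Turaev representations to subgroups that are far from normal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\geq 3$, and let $\Mod$ be its mapping class group. This article is concerned with the following problem.

\begin{ques}\label{q:simple}
Which subgroups of $\Mod$ are separated by their finite simple quotients?
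\end{ques}

We do not ask the subgroups to be normal or finitely generated. For a group $G$, let $R(G)$ be the intersection of the kernels of all surjections from $G$ to non-abelian finite simple groups. It contains the center $Z(G)$, so $R(G)=Z(G)$ is the best one can hope for.

Masbaum and Reid \cite{MR12,MR16} showed that $R(\Mod)=1$, using the $\mathrm{SO}_3$ quantum representations $\rho_p$ at prime levels $p$. Detcherry, Godfard and Santharoubane \cite{DGS} extended this to punctured surfaces, and to every subgroup that contains a non-trivial subnormal subgroup of $\Mod$. Such results rest on the fact that a normal subgroup has trivial or full image in a simple quotient. Belletti and Detcherry \cite[Section 5]{BD} applied this fact to the lower central series of the Torelli group in order to obstruct embeddings of $3$-manifolds. We use the same combination of strong approximation and the lower central series, for subgroups where normality is not available.

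We write $\Gamma_kG$ for the lower central series of a group $G$, with $\Gamma_1G=G$.

\begin{dfn}
Let $\pi=\pi_1(\Sigma)$. The \emph{$k$-th Johnson subgroup} $J_k$ is the kernel of $\Mod\to\mathrm{Out}(\pi/\Gamma_{k+1}\pi)$. Thus $I=J_1$ is the Torelli group and $K=J_2$ is the Johnson kernel.
\end{dfn}

Our main theorem answers Question \ref{q:simple} inside $J_3$.

\begin{thm}\label{thm:main}
Let $G$ be any subgroup of $J_3$. Then $R(G)=Z(G)$, and every non-trivial element of $Z(G)$ survives in a quotient of $G$ of prime order.
\end{thm}

The theorem is false for the Torelli group (Proposition \ref{prop:torelli}). To prove it, we must rule out roots of unity among the eigenvalues of $\rho_p$. This is the subject of the conjecture of Andersen, Masbaum and Ueno \cite{AMU}, which predicts that a mapping class with a pseudo-Anosov part has infinite order at all large levels. Detcherry \cite{Det} proved it at prime levels for the elements of $[K,K]$, a subgroup of $J_4$, and raised the following question.

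\begin{ques}[{\cite[Section 1]{Det}}]\label{q:amu}
Does the same hold for the elements of $J_3$?
\end{ques}

\begin{thm}\label{thm:amu}
If $x\in J_3$ is non-trivial, then $\rho_p(x)$ has infinite order for every large enough prime $p$.
\end{thm}

Here $J_3$ cannot be replaced by $J_2$, since Dehn twists have finite order under $\rho_p$.

Our last result concerns the opposite situation, in which $G$ is large on $H_1=H_1(\Sigma;\Z)$. Let $W=\Lambda^3H_1/H_1$, and let $\kappa:\Mod\to\frac12W$ be Morita's crossed homomorphism \cite{Mor}, which extends the Johnson homomorphism $\tau:I\to W$. Let $d_p$ be the dimension of $\rho_p$.

\begin{thm}\label{thm:big}
Let $G\leq\Mod$ have Zariski dense image in $\Sp_{2g}$.
\begin{enumerate}
\item We have $R(G)=Z(G)$, and this group has order at most $2$.
\item Assume moreover that the class of $\kappa$ in $H^1(G;W\otimes\Q)$ is non-zero. Then for every large prime $p$, the group $\rho_p(G)$ is dense in $\mathrm{PSU}_{d_p}$, and $G$ surjects onto $\mathrm{PSL}_{d_p}(\F_q)$ for infinitely many primes $q$. In particular, every finite group is a quotient of a finite index subgroup of $G$.
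\end{enumerate}
\end{thm}

The hypothesis of (2) holds as soon as $\tau(G\cap I)\neq0$. It cannot be dropped, as the hyperelliptic subgroup shows. Part (2) extends the theorems of Larsen--Wang \cite{LW} and Masbaum--Reid \cite{MR12} from $\Mod$ to these subgroups.

Question \ref{q:amu} is thus settled for $g\geq3$. We answer Question \ref{q:simple} only for the two classes above, and we do not prove the Andersen--Masbaum--Ueno conjecture for general mapping classes or at composite levels.

The main tool is the $(1-\zeta_p)$-adic structure of $\rho_p$. Detcherry's proof uses that $[K,K]$ acts trivially modulo $(1-\zeta_p)^2$. We refine this filtration using Gilmer and Masbaum's computation of the algebra generated by $\rho_p$ \cite{GM14}. The radical of this algebra behaves like a square root of $1-\zeta_p$, and we show that $J_3$ acts trivially modulo its cube. This is enough to make the Zariski closure of every subgroup of $J_3$ connected, so that strong approximation applies to the subgroup itself.

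Section \ref{sec:overview} explains what classical arguments give, and Section \ref{sec:background} collects the results we quote. Section \ref{sec:filtration} studies the refined filtration. Section \ref{sec:strong} develops strong approximation for non-normal subgroups, and Section \ref{sec:proofs} proves the three theorems.

\section{Overview of classical techniques}\label{sec:overview}

For a linear group, strong approximation gives simple quotients of a finite index subgroup, namely the part lying in the identity component of the Zariski closure. As $\Mod$ is not known to be linear, one has to use infinitely many representations, and then this index need not stay bounded.

Two earlier results on arbitrary subgroups are close to ours. Hadari \cite{Had} showed, for surfaces with boundary, that a subgroup which is not virtually solvable remains so in some homological representation. Detcherry and Kalfagianni \cite{DK} used \cite{Det} to prove Ivanov's conjecture that the finite index maximal subgroups of a finitely generated $G\leq\Mod$ have nilpotent intersection. Neither statement provides simple quotients of $G$ separating its elements, and in general there are none.

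\begin{prop}\label{prop:torelli}
There are a subgroup $D\leq I$ and a non-trivial element of $D$ that dies in every simple quotient of $D$, abelian or not.
\end{prop}
\begin{proof}
Take a subsurface of genus $g-1$ with one boundary component, and let $D\leq I$ be its disk-pushing subgroup \cite[Section 4.2]{FM}. It is the fundamental group of the unit tangent bundle of a closed surface of genus $g-1$. The boundary twist $z$ has infinite order, and $z^{2g-4}$ lies in both $Z(D)$ and $[D,D]$.
\end{proof}

We will need one consequence of Nielsen--Thurston theory.

\begin{lem}\label{lem:normal}
Let $G\leq\Mod$ have Zariski dense image in $\Sp_{2g}$, and let $N\triangleleft G$ satisfy $N\cap I\neq1$. Then $N\cap J_3$ is non-abelian.
\end{lem}
\begin{proof}
Otherwise $N\cap I$ is solvable, because $I/J_3$ is nilpotent. The last non-trivial term $A$ of its derived series is abelian and normal in $G$. It is torsion-free since $I$ is. The canonical reduction systems of the elements of $A$ form a $G$-invariant multicurve \cite{BLM}.

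If this multicurve is non-empty, a finite index subgroup of $G$ fixes a curve together with its sides, and so preserves a proper non-zero subspace of $H_1\otimes\Q$. If it is empty, the non-trivial elements of $A$ are pseudo-Anosov, and $G$ is virtually cyclic \cite{McC}. Both cases contradict Zariski density.
\end{proof}

\section{Definitions and background}\label{sec:background}

\subsection{The Johnson filtration}
The group $\Mod$ is perfect and has trivial center \cite{FM}. By Johnson's work \cite{Joh}, $I$ is finitely generated, and it is generated by bounding pair maps. The subgroup $K$ is generated by separating twists, $\tau$ induces an isomorphism $I/K\simeq W$, and $K/[I,I]$ is a finite $2$-group.

Let $\oG_k/\Gamma_kI$ be the torsion subgroup of the finitely generated nilpotent group $I/\Gamma_kI$. It is finite, and $\oG_2=K$. We let $m_g$ be the product of its orders for $k=2,3,4$.

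\begin{thm}[{Hain \cite[Sections 3, 4 and 10]{Hain}}]
In the Lie algebra $\mathfrak t=\bigoplus_k(\oG_k/\oG_{k+1})\otimes\Q$, the kernel of the second Johnson homomorphism on $\mathfrak t_2$ is a line. This line is fixed by $\Sp(2g,\Z)$ and is central in $\mathfrak t$.
\end{thm}

Since $J_3$ is the kernel of the second Johnson homomorphism on $K$, this gives
\begin{equation}\label{eq:hain}
J_3\subset\oG_2,\qquad[\Mod,J_3]\subset\oG_3,\qquad[I,J_3]\subset\oG_4.
\end{equation}

Let $T_p$ be the normal subgroup generated by $p$-th powers of Dehn twists. By Mennicke's theorem \cite{Men}, $\Mod/IT_p=\Sp(2g,\F_p)$.

\subsection{Quantum representations}
Let $p\geq5$ be prime and let $\zeta$ be a primitive $p$-th root of unity. Put $\cO=\Z[\zeta]$, $h=1-\zeta$ and $\mu_p=\langle\zeta\rangle$. Integral TQFT \cite{BHMV,GM07} provides a free $\cO$-module $\cS$ of rank $d_p$, with a linear action of a central extension of $\Mod$. The kernel of the extension acts through the scalars $\mu_p$, and the quotient action is
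$$\rho_p:\Mod\longrightarrow\mathrm{GL}(\cS)/\mu_p.$$
For $G\leq\Mod$ we write $\widetilde G\subset\mathrm{GL}(\cS)$ for the preimage of $\rho_p(G)$, and we call its elements \emph{lifts}. We use the following facts.

\begin{enumerate}[(Q1)]
\item The lifts are unitary for a suitable complex embedding of $\cO$. We have $d_p\leq p^{3g-3}$, and $d_p\to\infty$. A lift of a Dehn twist is diagonalizable, with at most $(p-1)/2$ distinct eigenvalues, all in $\mu_p$ \cite{BHMV,GM14}.
\item Separating twists act trivially on $\cS/h\cS$ \cite[Remark 14.3]{GM07}.
\item There is a splitting $\cS=\cS^0\oplus\cS^1$ into non-zero free modules such that the $\cO$-span of $\widetilde{\Mod}$ is
$$\cA=\begin{pmatrix}\End(\cS^0)&h\Hom(\cS^1,\cS^0)\\ \Hom(\cS^0,\cS^1)&\End(\cS^1)\end{pmatrix}$$
\cite[Theorem 2.4]{GM14}.
\item If $x\neq1$, then $\rho_p(x)$ is not scalar for all large $p$ \cite{And,FWW}.
\item The image of $\Mod$ is dense in $\mathrm{PSU}_{d_p}$ \cite{LW}. For infinitely many primes $q$, its reduction modulo a prime of $\cO$ above $q$ is $\mathrm{PSL}_{d_p}(\F_q)$ \cite{MR12}.
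\end{enumerate}

\subsection{Zariski closures}
Let $V=\cS\otimes_\Z\Q$, viewed as a $\Q$-vector space. Then
$$V\otimes_\Q\Qp=\bigoplus_{\sigma:\cO\to\Qp}\cS\otimes_\sigma\Qp.$$
We normalize the valuation $v$ of $\Qp$ so that $v(\sigma h)=1$ for all $\sigma$. Every root of unity $\omega\neq1$ then has $v(\omega-1)\leq1$, and $v(\omega-1)>0$ only if its order is a power of $p$.

By unitarity, every subgroup of $\widetilde{\Mod}$ acts semisimply on $V$. So its elements are semisimple, and its Zariski closure in $\mathrm{GL}(V)$ has reductive identity component. The following observation underlies Borel's notion of a neat subgroup \cite[Section 17]{Bor}.

\begin{lem}\label{lem:components}
Let $X$ be a semisimple element of an algebraic subgroup $\bH\subset\mathrm{GL}(V)$, and let $E(X)$ be the multiplicative group generated by its eigenvalues. The order of $X$ in $\bH/\bH^\circ$ divides the order of the torsion subgroup of $E(X)$.
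\end{lem}
\begin{proof}
The Zariski closure of $\langle X\rangle$ is diagonalizable with character group $E(X)$. Its component group is dual to the torsion subgroup of $E(X)$.
\end{proof}

\section{Properties of the radical filtration}\label{sec:filtration}

Consider the two-sided ideal
$$\rr=\begin{pmatrix}h\End(\cS^0)&h\Hom(\cS^1,\cS^0)\\ \Hom(\cS^0,\cS^1)&h\End(\cS^1)\end{pmatrix}$$
of $\cA$, and put $F^i=\cS^i/h\cS^i$. Multiplying blocks gives $\rr^2=h\cA$, and
$$\cA/\rr=\End(F^0)\times\End(F^1),\qquad\rr/\rr^2\simeq\Hom(F^1,F^0)\oplus\Hom(F^0,F^1).$$
By (Q3), $F^0$ and $F^1$ are absolutely irreducible representations of $\Mod$. They are the composition factors of $\cS/h\cS$.

Let $U_k=\cA^\times\cap(1+\rr^k)$. Then $[U_j,U_k]\subset U_{j+k}$, and $U_1/U_k$ is a finite $p$-group. Moreover $\mu_p\subset U_2$ and $\mu_p\cap U_3=1$.

The action of the Torelli group modulo powers of $h$ was also studied in \cite{DS}. The last assertion of the next lemma is known \cite[Section 2]{GM14}, and we include its short proof.

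\begin{lem}\label{lem:torelli}
The lifts of $\Gamma_kI$ lie in $\mu_pU_k$. If $p\nmid m_g$ and $2\leq k\leq4$, so do the lifts of $\oG_k$. The representations $F^0$ and $F^1$ factor through $\Sp(2g,\F_p)$.
\end{lem}
\begin{proof}
By (Q2), $K$ acts trivially on $F^i$, so the image of $I$ is abelian. It is generated by bounding pair maps, whose images have order dividing $p$ by (Q1). It is therefore a normal $p$-subgroup of the image of $\Mod$. Its fixed space in $F^i$ is non-zero and invariant, hence is all of $F^i$.

Thus $\widetilde I\subset U_1$, and the first claim follows by taking commutators. The image of $\oG_k$ in the $p$-group $U_1/\mu_pU_k$ has order dividing $m_g$, which gives the second. The third follows from $\Mod/IT_p=\Sp(2g,\F_p)$.
\end{proof}

\begin{prop}\label{prop:J3}
Assume that $p\nmid m_g$. Then each $x\in J_3$ has a unique lift $\hat\rho_p(x)\in U_3$, and $\hat\rho_p:J_3\to U_3$ is a homomorphism.
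\end{prop}
\begin{proof}
Since $\mu_p\cap U_3=1$, it suffices to prove existence. By \eqref{eq:hain} and Lemma \ref{lem:torelli}, a lift of $x$ has the form $X=1+hB$ with $B\in\cA$. The rule $1+hB\mapsto\overline B=B\bmod\rr$ is a homomorphism from $U_2$ to the additive group $\cA/\rr$. Its kernel is $U_3$, and it maps $\mu_p$ onto the scalars. So we must show that $\overline B$ is a scalar.

Let $Y$ be a lift of $f\in\Mod$. By \eqref{eq:hain}, $YXY^{-1}X^{-1}\in\mu_pU_3$. Hence $Y\overline BY^{-1}-\overline B$ is a scalar $\chi(f)\in\F_p$. The map $\chi$ is a homomorphism, so it vanishes because $\Mod$ is perfect. By (Q3), $\overline B$ is central in $\cA/\rr$, that is, $\overline B=(b_0,b_1)$ with $b_0,b_1\in\F_p$.

If $\widetilde I\subset U_2$, then the lifts of $[I,I]$ lie in $\mu_pU_4$. As $p\nmid m_g$, so do those of $\oG_2$, and we are done. Otherwise some element of $I$ has a lift $Y=1+C$ with $C\in\rr\setminus\rr^2$. Then
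$$XYX^{-1}Y^{-1}\equiv1+h(BC-CB)\pmod{\rr^4}.$$
This commutator lies in $U_3$, and it lies in $\mu_pU_4$ by \eqref{eq:hain}. It therefore lies in $U_4$, so $BC-CB\in\rr^2$. The map $C\mapsto BC-CB$ multiplies the two summands of $\rr/\rr^2$ by $b_0-b_1$ and $b_1-b_0$. Since $C\notin\rr^2$, we get $b_0=b_1$.
\end{proof}

The next lemma is a variant of \cite[Proposition 2.1]{Det}.

\begin{lem}\label{lem:neat}
For $X\in U_3$, the group $E(X)$ is torsion-free. Consequently, if $p\nmid m_g$, every subgroup of $\hat\rho_p(J_3)$ has connected reductive Zariski closure in $\mathrm{GL}(V)$.
\end{lem}
\begin{proof}
We have $(X-1)^2\in\rr^6=h^3\cA$, so every eigenvalue $\lambda$ of $X$ satisfies $v(\lambda-1)\geq3/2$. The numbers with this property form a multiplicative group, and it contains no non-trivial root of unity. Connectedness follows from Lemma \ref{lem:components}.
\end{proof}

\section{Strong approximation for non-normal subgroups}\label{sec:strong}

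We use the strong approximation theorem in the following form \cite{Nori,Wei}. If $\bG^{sc}$ is a connected, simply connected semisimple $\Q$-group, then a Zariski dense subgroup of $\bG^{sc}(\Z[1/n])$ surjects onto $\bG^{sc}(\F_q)$ for almost all primes $q$.

For an adjoint group $\bG$ with simply connected cover $\varpi:\bG^{sc}\to\bG$, we put $\bG(\F_q)^+=\varpi(\bG^{sc}(\F_q))$. This is a normal subgroup of $\bG(\F_q)$ with abelian quotient.

\begin{prop}\label{prop:SA}
Let $\bG$ be a connected adjoint semisimple $\Q$-group, and let $\Lambda$ be a Zariski dense subgroup of an arithmetic subgroup $\Lambda_0\subset\bG(\Q)$.
\begin{enumerate}[(a)]
\item For almost all primes $q$, the reduction of $\Lambda$ modulo $q$ contains $\bG(\F_q)^+$.
\item We have $R(\Lambda)=1$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The group $\Lambda_0$ is finitely generated \cite{Bor}. Its image in $H^1(\Q,\ker\varpi)$, an abelian group of finite exponent, is therefore finite. So $\varpi^{-1}(\Lambda)\cap\bG^{sc}(\Q)$ has finite index in $\varpi^{-1}(\Lambda)$, and is Zariski dense in $\bG^{sc}$. It lies in a finitely generated subgroup of $\bG^{sc}(\Q)$, and strong approximation applies to it.

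(b) Choose a number field $k$ that splits $\bG$ and over which the finitely generated group $\varpi^{-1}(\Lambda_0)$ is defined. Infinitely many primes $q$ split completely in $k$. For large such $q$, the reduction of $\Lambda_0$ lies in $\bG(\F_q)^+$, so by (a) the reduction of $\Lambda$ equals $\bG(\F_q)^+$. This group is a direct product of non-abelian simple Chevalley groups. A given non-trivial element of $\Lambda$ is non-trivial modulo $q$ for large $q$, so it survives in one of the factors.
\end{proof}

Outside $J_3$, Zariski closures may be disconnected. The next proposition shows that this does no harm when $G$ is large on homology.

\begin{prop}\label{prop:inner}
Suppose that $G\leq\Mod$ surjects onto $\Sp(2g,\F_p)$ and that $2^p>p^{3g-3}$. Let $\bH$ be the Zariski closure of $\widetilde G$ in $\mathrm{GL}(V)$, and let $\mathfrak h$ be the Lie algebra of $[\bH^\circ,\bH^\circ]$. Then $\widetilde G$ acts on $\mathfrak h\otimes\Qp$ by inner automorphisms.
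\end{prop}
\begin{proof}
Let $\Theta$ be the set of elements of $\widetilde G$ that map to a transvection in $\Sp(2g,\F_p)$. It is a union of cosets of the kernel of this map, and transvections generate $\Sp(2g,\F_p)$. So $\Theta$ generates $\widetilde G$.

By Lemma \ref{lem:torelli}, each $\theta\in\Theta$ acts on $F^0$ and $F^1$ as a power of a Dehn twist does. By (Q1),
\begin{equation}\label{eq:jordan}
(\theta-1)^{(p-1)/2}=0\quad\text{on $F^0$ and on $F^1$.}
\end{equation}
In particular, the eigenvalues of $\theta$ satisfy $v(\lambda-1)>0$. By Lemma \ref{lem:components}, the order of $\theta$ in $\bH/\bH^\circ$ is a power of $p$.

Let $M$ be an irreducible $\widetilde G$-submodule of some $\cS\otimes_\sigma\Qp$. We claim that $M$ is isotypic for $\bH^\circ$. Let $M_1,\dots,M_r$ be its isotypic components, which $\widetilde G$ permutes transitively, and suppose that $r>1$. Then some $\theta\in\Theta$ permutes them non-trivially, hence with a cycle of length at least $p$.

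Work over a finite extension of $\Q_p$ over which the $M_i$ are defined. Let $L_i$ be the intersection of $M_i$ with the lattice spanned by $\cS$. Then $L=\bigoplus L_i$ is a $\widetilde G$-stable lattice in $M$ whose summands are permuted. Let $u$ be a non-zero vector in the reduction of a summand belonging to our cycle. The vectors $u,\theta u,\dots,\theta^{p-1}u$ lie in distinct summands, so $(\theta-1)^{p-1}u\neq0$.

On the other hand, $F^0$ and $F^1$ are absolutely irreducible under $\widetilde G$, since $G$ surjects onto $\Sp(2g,\F_p)$. By the Brauer--Nesbitt theorem, the reduction of $L$ has at most two composition factors, each obtained from $F^0$ or $F^1$ by extending scalars. By \eqref{eq:jordan}, it is killed by $(\theta-1)^{p-1}$. This contradiction proves the claim.

Now let $\mathfrak s$ be a simple ideal of $\mathfrak h\otimes\Qp$. It acts non-trivially on some $M$ as above. The simple ideals acting non-trivially on $M$ form a $\widetilde G$-invariant set, say with $n$ elements. Since $M$ is isotypic, they all act non-trivially on a single irreducible $\bH^\circ$-module. Hence $2^n\leq\dim M\leq p^{3g-3}$, and $n<p$.

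Each $\theta\in\Theta$ permutes this set with order a power of $p$, so it fixes $\mathfrak s$. Its image in $\mathrm{Out}(\mathfrak s)$, a group of order $1$, $2$ or $6$, is then trivial as well.
\end{proof}

We finish with a criterion for $G$ to have the same closure as $\Mod$. It is a Frattini argument of the kind used by Lubotzky \cite{Lub} for $\mathrm{SL}_n(\Z)$.

\begin{prop}\label{prop:frattini}
Let $G$ satisfy the hypotheses of Theorem \ref{thm:big}(2). Then for every large prime $p$, the groups $\widetilde G$ and $\widetilde{\Mod}$ have the same Zariski closure in $\mathrm{GL}(V)$.
\end{prop}
\begin{proof}
We first show that $GKT_p=\Mod$ for large $p$. Put $W_p=W\otimes\F_p$. The cocycle $\kappa$ defines a surjection
$$\psi:\Mod\longrightarrow W_p\rtimes\Sp(2g,\F_p).$$
It kills $K$. It also kills $T_p$: a twist $t$ satisfies $(t-1)^2=0$ on $W$, so $1+t+\dots+t^{p-1}=0$ on $W_p$. Moreover, $\Mod/KT_p$ is an extension of $\Sp(2g,\F_p)$ by a quotient of $W_p$, because $T_p$ contains the $p$-th powers of bounding pair maps. Comparing orders gives $\ker\psi=KT_p$.

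For large $p$, the group $G$ surjects onto $\Sp(2g,\F_p)$ by strong approximation. Also $W_p$ is irreducible, since $W\otimes\Q$ is absolutely irreducible. So if $\psi(G)$ is a proper subgroup, it meets $W_p$ trivially. In that case the restriction of $\kappa\bmod p$ to $G$ comes from a cocycle on $\Sp(2g,\F_p)$. This cocycle is a coboundary, because the central element $-1$ acts on $W_p$ by $-1$. Thus the linear system
$$f\cdot w-w=\kappa(f),\qquad f\in G,$$
has a solution $w\in W_p$. By hypothesis it has no rational solution. Then some finite subsystem has none, and that subsystem has no solution modulo large primes. This proves that $GKT_p=\Mod$.

Fix $k\geq1$, and let $G_k$ and $P_k$ be the images of $G$ and $I$ in $\cA^\times/\mu_pU_k$. By Lemma \ref{lem:torelli}, $P_k$ is a finite $p$-group. Since $K/[I,I]$ is a $2$-group, $K$ maps into $[P_k,P_k]$, while $T_p$ maps trivially. Therefore
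$$(G_k\cap P_k)[P_k,P_k]=P_k.$$
As $P_k$ is nilpotent, $G_k$ contains $P_k$, and so $G_k$ is the whole image of $\Mod$. This holds for every $k$. Hence $\widetilde G$ and $\widetilde{\Mod}$ have the same $p$-adic closure, and so the same Zariski closure.
\end{proof}

\section{The main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:amu}]
For large $p$ we have $p\nmid m_g$, and $X=\hat\rho_p(x)$ is not scalar by (Q4). Since $X$ is semisimple, it has two distinct eigenvalues on $\cS$. By Lemma \ref{lem:neat}, their ratio is not a root of unity. So no non-zero power of $X$ is scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p\nmid m_g$, let $\bH$ be the Zariski closure of $\hat\rho_p(G)$ in $\mathrm{GL}(V)$. By Lemma \ref{lem:neat}, it is a connected reductive $\Q$-group. The group $\hat\rho_p(G)$ preserves the lattice $\cS$, so its image in any quotient $\Q$-group of $\bH$ lies in an arithmetic subgroup \cite{Bor}.

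Suppose first that $x\in G$ is not central, and choose $y\in G$ with $[x,y]\neq1$. By (Q4), we may take $p$ so that $\hat\rho_p([x,y])\neq1$. Then $x$ has non-trivial image in the adjoint group $\bH/Z(\bH)$, where the image of $G$ is Zariski dense. By Proposition \ref{prop:SA}(b), $x\notin R(G)$. Hence $R(G)=Z(G)$.

Suppose now that $x\in Z(G)$ is non-trivial. By Theorem \ref{thm:amu}, we may take $p$ so that $\hat\rho_p(x)$ has infinite order. This element is central in $\bH$, and $Z(\bH)\cap[\bH,\bH]$ is finite. So its image in the torus $\bH/[\bH,\bH]$ has infinite order. Arithmetic subgroups of a torus are finitely generated and abelian. We obtain a homomorphism $G\to\Z$ that is non-zero on $x$, and we reduce it modulo a large prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}]
(1) The center of $G$ maps into $\{\pm1\}\subset\Sp(2g,\Z)$, and it meets $I$ trivially by Lemma \ref{lem:normal}. So it has order at most $2$.

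Let $x\in G$ be non-central, with normal closure $N$ in $G$. If $x$ does not act on $H_1$ by $\pm1$, then it survives in $\mathrm{PSp}(2g,\F_q)$, which is a quotient of $G$ for large $q$. So assume that $N$ maps into $\{\pm1\}$. Then $N\cap I\neq1$, since a normal subgroup of order $2$ is central. By Lemma \ref{lem:normal}, there are $y,z\in N\cap J_3$ with $[y,z]\neq1$.

Take $p\nmid m_g$ so large that $\hat\rho_p([y,z])\neq1$ and that Proposition \ref{prop:inner} applies. In the notation of that proposition, let $\bG=\bH^\circ/Z(\bH^\circ)$ be the group of inner automorphisms of $\mathfrak h$. The scalars $\mu_p$ commute with $\bH$, so conjugation gives a homomorphism $G\to\bG(\Q)$. Its image is Zariski dense. It also preserves the lattice $\mathfrak h\cap\End_\Z(\cS)$, so it lies in an arithmetic subgroup.

By Lemmas \ref{lem:components} and \ref{lem:neat}, the elements $\hat\rho_p(y)$ and $\hat\rho_p(z)$ lie in $\bH^\circ$. They do not commute, so $y$ has non-trivial image in $\bG$. Since $y\in N$, the same is true of $x$. Proposition \ref{prop:SA}(b) now gives $x\notin R(G)$.

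(2) Take $p$ as in Proposition \ref{prop:frattini}. Compact linear groups are real algebraic, so $\rho_p(G)$ and $\rho_p(\Mod)$ have the same closure in $\mathrm{PSU}_{d_p}$. By (Q5), $\rho_p(G)$ is dense.

Let $\bG$ be the Zariski closure over $\Q$ of $\Mod$ acting by conjugation on $\End_\cO(\cS)$. Over $\overline\Q$ it is a closed subgroup of $\prod_\sigma\mathrm{PGL}_{d_p}$, and by (Q5) it surjects onto each factor. By Goursat's lemma it is a product of diagonal copies of $\mathrm{PGL}_{d_p}$, so it is connected and adjoint. By Proposition \ref{prop:frattini}, the image of $G$ is Zariski dense in $\bG$.

For almost all $q$, the reduction of $G$ contains $\bG(\F_q)^+$, by Proposition \ref{prop:SA}(a). The reduction of $\Mod$ is contained in $\bG(\F_q)^+$, because $\Mod$ is perfect. So $G$ and $\Mod$ have the same image in $\mathrm{PGL}(\cS/q\cS)$. By (Q5), $G$ surjects onto $\mathrm{PSL}_{d_p}(\F_q)$ for infinitely many $q$. Finally, any given finite group embeds in these groups once $d_p$ is large enough, and its preimage has finite index in $G$.
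\end{proof}

\begin{thebibliography}{BHMV95}

\bibitem[And06]{And} J.~E. Andersen, \emph{Asymptotic faithfulness of the quantum $SU(n)$ representations of the mapping class groups}, Ann. of Math. 163 (2006).

\bibitem[AMU06]{AMU} J.~E. Andersen, G. Masbaum and K. Ueno, \emph{Topological quantum field theory and the Nielsen--Thurston classification of $M(0,4)$}, Math. Proc. Cambridge Philos. Soc. 141 (2006).

\bibitem[BD26]{BD} G. Belletti and R. Detcherry, \emph{Embeddability between $3$-manifolds is not stable}, arXiv:2604.22387.

\bibitem[BLM83]{BLM} J. Birman, A. Lubotzky and J. McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. 50 (1983).

\bibitem[BHMV95]{BHMV} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology 34 (1995).

\bibitem[Bor69]{Bor} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.

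\bibitem[Det26]{Det} R. Detcherry, \emph{The Andersen--Masbaum--Ueno conjecture for the derived subgroup of the Johnson kernel}, arXiv:2603.29397.

\bibitem[DGS26]{DGS} R. Detcherry, P. Godfard and R. Santharoubane, \emph{On the density and surjectivity of $\mathrm{SO}(3)$-Witten--Reshetikhin--Turaev quantum representations}, arXiv:2607.09633.

\bibitem[DK26]{DK} R. Detcherry and E. Kalfagianni, \emph{Ivanov's finite-index Frattini conjecture for subgroups of mapping class groups}, arXiv:2610.01734.

\bibitem[DS23]{DS} R. Detcherry and R. Santharoubane, \emph{On the kernel of $\mathrm{SO}(3)$-Witten--Reshetikhin--Turaev quantum representations}, preprint, 2023.

\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FWW02]{FWW} M. Freedman, K. Walker and Z. Wang, \emph{Quantum $SU(2)$ faithfully detects mapping class groups modulo center}, Geom. Topol. 6 (2002).

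\bibitem[GM07]{GM07} P. Gilmer and G. Masbaum, \emph{Integral lattices in TQFT}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem[GM14]{GM14} P. Gilmer and G. Masbaum, \emph{Irreducible factors of modular representations of mapping class groups arising in integral TQFT}, Quantum Topol. 5 (2014).

\bibitem[Had20]{Had} A. Hadari, \emph{Non virtually solvable subgroups of mapping class groups have non virtually solvable representations}, Groups Geom. Dyn. 14 (2020).

\bibitem[Hai97]{Hain} R. Hain, \emph{Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. 10 (1997).

\bibitem[Joh85]{Joh} D. Johnson, \emph{The structure of the Torelli group I, II, III}, Ann. of Math. 118 (1983) and Topology 24 (1985).

\bibitem[LW05]{LW} M. Larsen and Z. Wang, \emph{Density of the $SO(3)$ TQFT representation of mapping class groups}, Comm. Math. Phys. 260 (2005).

\bibitem[Lub99]{Lub} A. Lubotzky, \emph{One for almost all: generation of $SL(n,p)$ by subsets of $SL(n,\Z)$}, Contemp. Math. 243 (1999).

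\bibitem[MR12]{MR12} G. Masbaum and A. Reid, \emph{All finite groups are involved in the mapping class group}, Geom. Topol. 16 (2012).

\bibitem[MR16]{MR16} G. Masbaum and A. Reid, \emph{Frattini and related subgroups of mapping class groups}, Proc. Steklov Inst. Math. 292 (2016).

\bibitem[McC82]{McC} J. McCarthy, \emph{Normalizers and centralizers of pseudo-Anosov mapping classes}, preprint, 1982.

\bibitem[Men65]{Men} J. Mennicke, \emph{Zur Theorie der Siegelschen Modulgruppe}, Math. Ann. 159 (1965).

\bibitem[Mor93]{Mor} S. Morita, \emph{The extension of Johnson's homomorphism from the Torelli group to the mapping class group}, Invent. Math. 111 (1993).

\bibitem[Nor87]{Nori} M. Nori, \emph{On subgroups of $GL_n(\F_p)$}, Invent. Math. 88 (1987).

\bibitem[Wei84]{Wei} B. Weisfeiler, \emph{Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups}, Ann. of Math. 120 (1984).

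\end{thebibliography}
\end{document}
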